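\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem*{theoremC*}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Thick{Thick}
\DeclareMathOperator\fmod{mod}
\newcommand\op{{\mathrm{op}}}
\newcommand\env{{\mathrm{e}}}
\newcommand\ol{\overline}

\begin{document}

\title{Extensions of locally semisimple and locally separable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
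The extension problem for locally semisimple algebras over an arbitrary field is solved up to stabilization of the ideal. Given a nonzero locally semisimple algebra $A$, all extensions of stabilizations of $A$ by an algebra $C$ are locally semisimple if and only if $C$ is locally finite dimensional semisimple and $A\otimes C^{\op}$ is von Neumann regular. Further, $C\otimes C^{\op}$ is regular if and only if $C$ is locally separable. Hence, the locally separable algebras form the largest class of locally semisimple algebras closed under stabilization and extensions. On the other hand, over every field there is a locally finite dimensional algebra which is regular after every extension of scalars but is not locally semisimple.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $A$ and $C$ be algebras over a field $K$. By an \emph{extension} of $A$ by $C$ we mean the middle term of an exact sequence of $K$-algebras
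$$
0 \longrightarrow A \longrightarrow R \longrightarrow C \longrightarrow 0,
$$
and we call it \emph{split} if $R\to C$ has a section which is an algebra homomorphism. We are concerned with deciding when $R$ inherits local semisimplicity from $A$ and $C$.

Here an algebra has a property \emph{locally} if its finite subsets all lie in subalgebras with that property. The properties of interest, from weakest to strongest, are: \emph{semisimple} (artinian, of any dimension); \emph{finite dimensional semisimple}; \emph{separable} (finite dimensional, and semisimple after every extension of scalars); and \emph{matricial} (a finite product of full matrix algebras over $K$).

Goodearl \cite[Theorems A, B]{Goo} proved that the locally matricial algebras are closed under extensions, and that the locally finite dimensional semisimple algebras are closed under extensions exactly when $K$ is perfect. For imperfect $K$ he also obtained positive results when the quotient is locally matricial, and when both ends have bounded index \cite[Theorems 4.9, 4.10]{Goo}. He left aside the locally semisimple algebras, which are not closed under extensions by an example of Menal and Moncasi \cite[Example 1]{MeMo}.

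We determine which pairs $(A,C)$ give rise to failures. Since the only extension of a unital algebra $A$ by $C$ is $A\times C$, the ideal has to be stabilized. By a \emph{stabilization} of $A$ we mean an algebra $M\otimes A$ with $M$ locally matricial. Examples are $A$ itself and the algebra $M_\infty(A)$ of $\omega\times\omega$ matrices over $A$ with finitely many nonzero entries.

\begin{theoremA*}
{\rm[Theorem \ref{main}]}
Let $K$ be any field, $A$ a nonzero locally semisimple $K$-algebra, and $C$ any $K$-algebra. The following are equivalent:

{\rm(a)} All extensions of stabilizations of $A$ by $C$ are locally semisimple.

{\rm(b)} All split extensions of stabilizations of $A$ by $C$ are locally semisimple.

{\rm(c)} $C$ is locally finite dimensional semisimple and $A\otimes_K C^{\op}$ is von Neumann regular.

\noindent If $\dim_K C$ is countable, these are also equivalent to:

{\rm(d)} All extensions of $M_\infty(A)$ by $C$ are locally semisimple.
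\end{theoremA*}

When (c) holds and $A$, $C$ are both locally finite dimensional semisimple (resp., locally separable, locally matricial), so are the extensions. Thus Theorems A and B of \cite{Goo} are special cases. Condition (c) does not force either algebra to be locally separable. For instance, it holds for $A=K(a^{1/p})$ and $C=K(b^{1/p})$ over $K=\mathbb F_p(a,b)$.

Our second theorem identifies the algebras which never cause a failure.

\begin{theoremB*}
{\rm[Theorem \ref{env} and Corollary \ref{largest}]}
For an algebra $C$ over any field $K$, the following are equivalent:

{\rm(a)} $C$ is locally separable.

{\rm(b)} All extensions of locally semisimple algebras by $C$ are locally semisimple.

{\rm(c)} $C$ and all extensions of stabilizations of $C$ by $C$ are locally semisimple.

{\rm(d)} $C\otimes_K C^{\op}$ is von Neumann regular.

\noindent The locally separable algebras form the largest class of locally semisimple $K$-algebras which is closed under stabilization and extensions.
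\end{theoremB*}

For unital $C$, we also show that (a) is equivalent to flatness of $C$ over $C\otimes C^{\op}$. The problem of describing the algebras with this flatness property was taken up by Villamayor \cite{Vil}, who treated the commutative and artinian cases and found a necessary condition in general. Over perfect fields our argument for this equivalence is short and may well be known; most of the work concerns inseparability.

One might hope that over a perfect field, Goodearl's theorems reflect a more general fact, namely that regular locally finite dimensional algebras are locally semisimple (cf.\ \cite{FaSn}). There is no field over which this holds, even for algebras that stay regular under extension of scalars.

\begin{theoremC*}
{\rm[Theorem \ref{wild}]}
Over any field $K$ there is a unital locally finite dimensional algebra $R$ of countable dimension such that $R\otimes_K L$ is von Neumann regular for all fields $L\supseteq K$, while $R$ is not locally semisimple.
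\end{theoremC*}

Regular locally finite dimensional algebras which are not locally semisimple were found earlier by May, as recorded in \cite[Section 5]{Goo}. We have not seen those examples, and claim no priority for that bare assertion. The role of Theorem C is to show that in Theorem B(d), the factor $C^{\op}$ cannot be replaced by fields.

\subsection{Conventions}
The field $K$ is arbitrary, and unadorned tensor products are over $K$. Algebras need not be unital, and $R^+=K\oplus R$ denotes the unitization of $R$. A \emph{unital subalgebra} shares the identity of the ambient algebra. We write $R^\env:=R\otimes R^{\op}$ and, for unital $R$, identify $R$-bimodules with left $R^\env$-modules. As in \cite{Goo}, \emph{f.d} and \emph{f.d.ss} stand for \emph{finite dimensional} and \emph{finite dimensional semisimple}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regularity and commuting local units}

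We use standard facts on (von Neumann) regular rings freely; see \cite{vnrr} and \cite[Section 2]{Goo}. Regularity passes to ideals, corners, matrix rings, direct limits and extensions. Any finite subset of a regular ring lies in a corner. Over a unital regular ring, all modules are flat and finitely generated one-sided ideals are generated by idempotents.

Locally semisimple algebras are regular, and their quotients and stabilizations are locally semisimple. An algebra which is both locally semisimple and locally f.d is locally f.d.ss, since f.d subalgebras of division algebras are division algebras. The tensor product of a semisimple algebra and a separable algebra is semisimple. Finally, if $T$ is f.d.ss then $T$ and $T^\env$ are Frobenius algebras. Hence, for a $T$-bimodule of any dimension, it is equivalent to be projective, injective, flat, or of finite projective dimension.

\begin{lemma}\label{lift}
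{\rm\cite[Lemma 3.2]{Goo}}
If $J$ is an ideal of a regular algebra $R$, then every f.d subalgebra of $R/J$ is the isomorphic image, under the quotient map, of a subalgebra of $R$.
\end{lemma}

The next lemma is a variant of \cite[Lemma 4.2]{Goo} in which $u$ need not be idempotent.

\begin{lemma}\label{units}
Let $J$ be a locally semisimple ideal of an algebra $R$.

{\rm(a)} Let $T\subseteq R$ be a f.d.ss subalgebra and $Y\subseteq J$ a finite set. Suppose some $u\in J$ centralizes $T$ and satisfies $uy=y=yu$ for all $y\in Y$. Then $T\cup Y$ lies in a subalgebra of $R$ which is the direct product of a quotient of $T$ and a corner of a semisimple subalgebra $S$ of $J$. Any semisimple subalgebra containing a certain finite subset of $J$ may serve as $S$.

{\rm(b)} If $R$ is locally semisimple, $X\subseteq R$ is finite and $y\in J$, then some $u\in J$ centralizes $X$ and satisfies $uy=y$.
\end{lemma}

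\begin{proof}
(a) Apply Fitting's Lemma in a semisimple subalgebra of $J$ containing $u$. This gives an idempotent $e\in J$, an element $v\in J$ and an integer $n\geq1$ such that $u^n=eu^n=u^ne$ and $e=vu^n=u^nv$. For $t\in T$ we have $et(1-e)=vtu^n(1-e)=0$, and likewise $(1-e)te=0$. Thus $e$ centralizes $T$. Also $ey=eu^ny=u^ny=y$ and $ye=y$ for $y\in Y$. If $S\subseteq J$ is a semisimple subalgebra containing $\{e\}\cup eT\cup Y$, then $(1-e)T\oplus eSe$ is as required.

(b) Take a semisimple subalgebra $S\supseteq X\cup\{y\}$, and let $u$ be the central idempotent of $S$ which generates the ideal $S\cap J$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Locally semisimple by locally f.d.ss algebras}

This section gives the implication (c)$\Longrightarrow$(a) of Theorem A. As in \cite[Theorem 4.6]{Goo}, commuting local units will come from projective bimodules. The difficulty is that for a f.d.ss subalgebra $T\subseteq C$, the algebra $A\otimes T^{\op}$ need not be regular, so the relevant bimodules become projective only after $T$ is enlarged. Those bimodules depend on how the enlargement is lifted to the extension. We therefore need a single enlargement which works for all of them.

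For an object $N$ of the bounded derived category of finitely generated modules over a ring, $\Thick(N)$ denotes the smallest triangulated subcategory containing $N$ and closed under direct summands. We quote the following from Carlson and Iyengar \cite[Theorem 5.6 and the remark after its proof]{CaIy}; see also \cite{Ste}.

\begin{theorem}\label{CI}
Let $Q$ be a commutative artinian local complete intersection. Each object $N$ of the bounded derived category of finitely generated $Q$-modules has a support $V(N)$, which is a closed subset of a noetherian space depending only on $Q$, and $\Thick(N)\subseteq\Thick(N')$ if and only if $V(N)\subseteq V(N')$.
\end{theorem}

All we need is the consequence that the subcategories $\Thick(N)$ satisfy the descending chain condition. This carries over to finite products of matrix rings over such rings $Q$.

\begin{lemma}\label{uniform}
Let $T$ be a f.d.ss algebra, and let $(T_i)$ be an upward directed family of f.d algebras containing $T$ as a unital subalgebra. Then all sufficiently large $i$ have the following property: whenever $B$ is a $T$-bimodule such that $T_j\otimes_TB$ is a projective $T$-bimodule for some $j$, the $T$-bimodule $T_i\otimes_TB$ is projective.
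\end{lemma}

\begin{proof}
Since $T$ is semisimple, $\otimes_T$ is exact. Moreover, if $P$ is a projective $T$-bimodule then so is $N\otimes_TP$ for any $T$-bimodule $N$, because $N\otimes_T(T\otimes T)=N\otimes T$ is projective.

Regard $\Sigma:=T^\env/\rad T^\env$ as a $T$-bimodule, and set $N_i:=\Sigma\otimes_TT_i$. The composition factors of a f.d bimodule $N$ are summands of $\Sigma$, so $N\otimes_TT_i\in\Thick(N_i)$. In particular, $T_i\in\Thick(N_i)$. If $T_i\subseteq T_j$, the multiplication map $T_j\otimes_TT_i\to T_j$ is split by $x\mapsto x\otimes1$. Then $N_j$ is a summand of $N_j\otimes_TT_i$, whence $N_j\in\Thick(N_i)$.

Let bars denote extension of scalars to an algebraic closure $\ol K$. The algebra $T^\env$ is a finite product of Azumaya algebras over rings $Z\otimes Z'$, where $Z$ and $Z'$ are finite field extensions of $K$. Adjoining generators one at a time gives presentations of $Z$ and $Z'$ with as many relations as generators. Hence the local factors of $Z\otimes Z'\otimes\ol K$ are artinian complete intersections with residue field $\ol K$. An Azumaya algebra over such a ring is a matrix algebra, so $\ol T^\env$ is a finite product of matrix rings over rings as in Theorem \ref{CI}. Consequently, the downward directed family $(\Thick(\ol N_i))$ has a least member. For all sufficiently large $i$, we thus have
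$$
\ol T_i\in\Thick(\ol N_i)\subseteq\Thick(\ol N_j)\qquad\forall\;j.
$$

Fix such an $i$, and suppose that $T_j\otimes_TB$ is projective. Then so is $N_j\otimes_TB$. As $\ol B$ is a projective left $\ol T$-module, the functor $-\otimes_{\ol T}\ol B$ is exact, and the complexes it sends to complexes of finite projective dimension over $\ol T^\env$ form a thick subcategory. This subcategory contains $\ol N_j$, hence also $\ol T_i$. So $(T_i\otimes_TB)\otimes\ol K$ has finite projective dimension over $\ol T^\env$, and therefore over $T^\env$. It follows that this $T$-bimodule is projective, as is its summand $T_i\otimes_TB$.
\end{proof}

\begin{proposition}\label{enlarge}
Let $A$ be a regular algebra and $C$ a locally f.d.ss algebra such that $C\otimes A^{\op}$ is regular. Let $T_0\subseteq C$ be a f.d.ss subalgebra and $T:=T_0^+$. Then all sufficiently large f.d.ss subalgebras $T_1\supseteq T_0$ of $C$ have the following property: for every idempotent $f\in A$ and every unital homomorphism $\alpha:T\to fAf$, the $T$-bimodule $T_1^+\otimes_TfAf$ is projective. Here $T$ acts on both sides of $fAf$ through $\alpha$.
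\end{proposition}

\begin{proof}
Fix $\alpha$ and put $B:=fAf$. By Lemma \ref{uniform}, it suffices to find one f.d.ss subalgebra $S\supseteq T_0$ of $C$, allowed to depend on $\alpha$, such that $S^+\otimes_TB$ is a projective $T$-bimodule.

As a $T$-$B$-bimodule, $B\cong(T\otimes B^{\op})/I$, where the left ideal $I$ is generated by the elements $t\otimes1-1\otimes\alpha(t)$ for $t$ in a basis of $T$. The algebra $C^+\otimes B^{\op}$ is regular, being an extension of $C\otimes B^{\op}$ by $B^{\op}$. Hence $(C^+\otimes B^{\op})I$ is generated by an idempotent $\varepsilon$. Finitely many equations express this fact, so $(S^+\otimes B^{\op})I=(S^+\otimes B^{\op})\varepsilon$ for large $S$. Then
$$
S^+\otimes_TB\cong(S^+\otimes B^{\op})/(S^+\otimes B^{\op})I
$$
is projective over $S^+\otimes B^{\op}$. The latter is a projective $T^\env$-module because $T$ is semisimple. Therefore $S^+\otimes_TB$ is projective over $T^\env$.
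\end{proof}

\begin{theorem}\label{suff}
Let $J$ be a locally semisimple ideal of an algebra $R$. If $C:=R/J$ is locally f.d.ss and $J\otimes C^{\op}$ is regular, then $R$ is locally semisimple. If in addition $J$ and $C$ are both locally f.d.ss (resp., locally separable, locally matricial), then so is $R$.
\end{theorem}

\begin{proof}
Note that $R$ and $R^+$ are regular. Given a finite set $X\subseteq R$, choose a f.d.ss subalgebra $T_0\subseteq C$ containing its image, and put $T:=T_0^+$. Proposition \ref{enlarge} applies both to the pair $(J,C)$ and to the pair $(J^{\op},C^{\op})$; choose $T_1\supseteq T_0$ large enough for both. By Lemma \ref{lift}, we may identify $T_1$, and with it $T_0$, with a subalgebra of $R$. Then $X\subseteq T_0+Y$ for some finite set $Y\subseteq J$.

The right ideal $\sum_{y\in Y}TyR^+$ is finitely generated and lies in $J$, so it equals $fR^+$ for an idempotent $f\in J$. It is stable under left multiplication by $T$, whence $tf=ftf$ for $t\in T$. Thus $\alpha(t):=tf$ defines a unital homomorphism $T\to fJf$. Make $Jf$ into a $T$-bimodule, with $T$ acting by multiplication on the left and through $\alpha$ on the right. There are $T$-bimodule maps
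$$
q:J\longrightarrow Jf,\ \ x\longmapsto xf,\qquad\qquad \mu:T_1^+\otimes_TfJf\longrightarrow Jf,\ \ t\otimes b\longmapsto tb,
$$
and $q$ is surjective. The domain of $\mu$ is projective, so $\mu=q\theta$ for some bimodule map $\theta:T_1^+\otimes_TfJf\to J$. Since $t(1\otimes f)=1\otimes\alpha(t)=(1\otimes f)t$ for $t\in T$, the element $u_1:=\theta(1\otimes f)$ centralizes $T$. Moreover, $u_1f=\mu(1\otimes f)=f$, and so $u_1y=y$ for all $y\in Y$.

The same argument in $R^{\op}$ yields $u_2\in J$ centralizing $T$ such that $yu_2=y$ for all $y\in Y$. Now $u:=1-(1-u_2)(1-u_1)$ lies in $J$, centralizes $T_0$, and satisfies $uy=y=yu$ for $y\in Y$. By Lemma \ref{units}(a), $X$ lies in a semisimple subalgebra of $R$.

For the last assertion, choose $T_0$, and the subalgebra $S$ in Lemma \ref{units}(a), from the class in question. Each of the three classes is closed under quotients, corners and finite products.
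\end{proof}

\begin{remark}
When $C$ is locally separable, Theorem \ref{CI} is not needed. Take $T_0$ separable and lift it to $R$. Let $\sum_ia_i\otimes b_i$ be a separability idempotent of $T_0^+$, and let $f\in J$ be an idempotent such that $fJf$ contains all $b_iy$ and $ya_i$ for $y\in Y$. Then $u:=\sum_ia_ifb_i$ satisfies the hypotheses of Lemma \ref{units}(a).
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Split extensions of stabilized algebras}

We now complete the proof of Theorem A. The construction twists a derivation by a shift matrix, an idea taken from \cite[Example 4.7]{Goo}.

Throughout the section, $A$ is a nonzero locally semisimple algebra and $C$ is an arbitrary algebra. Set
$$
\Gamma:=C^+\otimes(A^+)^{\op},\qquad E:=\End_K(C^+),\qquad D:=E\otimes A^+.
$$
We embed $C^+$ in $E$, and so in $D$, by left multiplication. The algebra $D$ acts faithfully on $\Gamma$ by $(\phi\otimes a)(v\otimes b)=\phi(v)\otimes ab$, where $ab$ is the product in $A^+$. This action commutes with left multiplication by $1\otimes(A^+)^{\op}$ in the ring $\Gamma$.

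Suppose $g\in D$ is an idempotent such that $cg=gcg$ for all $c\in C$. Then $\delta(c):=gc-cg=gc(1-g)$ defines a derivation $C\to D$, and $\delta(c)\delta(c')=0$ for all $c,c'\in C$. Consequently,
\begin{equation}\label{psi}
\psi(c):=\begin{bmatrix}c&0&0&\\-\delta(c)&c&0&\cdots\\0&-\delta(c)&c&\\&\vdots&\ddots&\ddots\end{bmatrix}
\end{equation}
defines a homomorphism from $C$ to the algebra of row- and column-finite $\omega\times\omega$ matrices over $D$. Such matrices act on the space $\Gamma^\omega$ of all columns over $\Gamma$, and on the subspace $\Gamma^{(\omega)}$ of finitely supported columns.

\begin{lemma}\label{construct}
Given $g$ as above, there are an algebra $F\subseteq E$ of finite rank operators and a split extension $R$ of $M_\infty(F)\otimes A$ by $C$ with the following properties.

{\rm(a)} $M_\infty(F)$ is locally matricial, and it is isomorphic to $M_\infty(K)$ if $\dim C$ is countable.

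{\rm(b)} If $R$ is locally semisimple, $X\subseteq C$ is finite and $x\in C^+\otimes A^{\op}$, then some matrix $u\in M_\infty(F\otimes A)$ centralizes $\psi(X)$ and fixes the column $(x,0,0,\dots)$.
\end{lemma}

\begin{proof}
Let $E_0\subseteq E$ be generated by $C^+$ and finitely many further elements, chosen so that $g\in E_0\otimes A^+$. Let $W$ be the smallest space of linear functionals on $C^+$ which contains the coordinate functionals of some basis and satisfies $W\circ E_0\subseteq W$. Let $F$ be spanned by the operators $w\mapsto\lambda(w)v$ with $v\in C^+$ and $\lambda\in W$. Then $E_0F+FE_0\subseteq F$.

The pairing between $C^+$ and $W$ is nondegenerate. By the Gram--Schmidt process, any f.d subspaces of $C^+$ and $W$ can be enlarged to f.d subspaces having dual bases. Hence $F$ is a directed union of full matrix algebras over $K$, and any f.d subspace of $C^+$ is fixed pointwise by some element of $F$. If $\dim C$ is countable then so is $\dim W$, and the process yields dual bases of $C^+$ and $W$. In that case $F$ is isomorphic to $M_\infty(K)$ or to some $M_n(K)$. This proves (a).

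The algebra $J:=M_\infty(F\otimes A)\cong M_\infty(F)\otimes A$ is stable under multiplication by $\psi(C)$ on both sides. Let $R:=C\oplus J$, with the product
$$
(c,a)(c',a'):=\bigl(cc',\ \psi(c)a'+a\psi(c')+aa'\bigr).
$$
Given $x$ as in (b), some element of $F\otimes A$ fixes $x$, since $A$ has local units. Hence some $y\in J$ fixes $(x,0,0,\dots)$. Now apply Lemma \ref{units}(b).
\end{proof}

\begin{theorem}\label{main}
Conditions {\rm(a)}, {\rm(b)}, {\rm(c)} of Theorem A are equivalent, and they are equivalent to {\rm(d)} when $\dim C$ is countable.
\end{theorem}

\begin{proof}
If (c) holds and $M$ is locally matricial, then $M\otimes A$ is locally semisimple and $M\otimes A\otimes C^{\op}$ is regular. So (a) follows from Theorem \ref{suff}. Clearly (a) implies (b) and (d).

Now assume either (b), or (d) with $\dim C$ countable. In both cases, all the extensions $R$ of Lemma \ref{construct} are locally semisimple. In particular, their quotient $C$ is locally semisimple.

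{\bf Step 1:} $C$ is locally f.d.ss.

Let $X\subseteq C$ be finite and $e\in A$ a nonzero idempotent. Apply Lemma \ref{construct} with $g=0$ and $x=1\otimes e$. The upper left entry $u_0\in F\otimes A$ of $u$ centralizes $X$ and fixes $1\otimes e$. It therefore fixes $w\otimes e$ for all $w$ in the subalgebra generated by $X$. But $u_0(\Gamma)\subseteq U\otimes A$ for some f.d subspace $U\subseteq C^+$, and so all these $w$ lie in $U$. Thus $C$ is locally f.d, and hence locally f.d.ss.

{\bf Step 2:} $C\otimes A^{\op}$ is regular.

Let $x=\sum_kt_k\otimes a_k\in C\otimes A^{\op}$. Choose a f.d.ss subalgebra $T_0\subseteq C$ containing the $t_k$, and put $T:=T_0^+$. Right multiplication by $x$ in the ring $\Gamma$ is given by the action of $\rho:=\sum_kr(t_k)\otimes a_k\in D$, where $r(t)\in E$ is right multiplication by $t$. As a right $T$-module, $C^+\cong\bigoplus_lS_l\otimes U_l$ for finitely many simple modules $S_l$ and vector spaces $U_l$. Hence $r(T)$ lies in a matricial subalgebra $H\cong\prod_l\End_K(S_l)$ of $E$. Since $H\otimes A^+$ is regular, it contains an idempotent $g$ such that
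$$
g(\Gamma)=\rho(\Gamma)=\Gamma x.
$$
This is a left ideal of $\Gamma$, so $cg=gcg$ for all $c\in C$. Form $\psi$ as in \eqref{psi}.

Make $\Gamma^\omega$ and $\Gamma^{(\omega)}$ into left $\Gamma$-modules, with $C$ acting through $\psi$ and $(A^+)^{\op}$ acting entrywise. Define
\begin{align*}
j&:\Gamma\longrightarrow\Gamma^\omega,& j(v)&:=\bigl(v,(1-g)v,(1-g)v,\dots\bigr),\\
\sigma&:\Gamma^{(\omega)}\longrightarrow\Gamma x,& \sigma(v_0,v_1,\dots)&:=g\Bigl(\sum_iv_i\Bigr).
\end{align*}
Both maps are $\Gamma$-linear. For $j$, this follows from
$$
c(1-g)-\delta(c)=c(1-g)-\delta(c)(1-g)=(1-g)c,
$$
and for $\sigma$, from $g(c-\delta(c))=cg$.

By Lemma \ref{construct}, there is a matrix $u$ with finitely many nonzero entries which centralizes $\psi(T_0)$ and fixes $(x,0,0,\dots)=j(x)$. Since $u$ maps $\Gamma^\omega$ into $\Gamma^{(\omega)}$, we obtain a map
$$
h:=\sigma uj:\Gamma\longrightarrow\Gamma x
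$$
which is linear over $T\otimes(A^+)^{\op}$ and satisfies $h(x)=x$. But $x$ belongs to $T\otimes(A^+)^{\op}$, and so $x=h(x\cdot1)=xh(1)\in x\Gamma x$. Write $x=xwx$ with $w\in\Gamma$. Then $x=x(wxw)x$ with $wxw\in C\otimes A^{\op}$.

Therefore $C\otimes A^{\op}$ is regular, as is its opposite $A\otimes C^{\op}$. This proves (c).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local separability}

Theorem B is proved in this section. We begin with a way to lower the inseparability of the center of a simple subalgebra. It uses the differential crossed products of Jacobson and Hochschild \cite{Jac,Hoc}.

\begin{lemma}\label{lower}
Let $R$ be a unital locally f.d algebra, and $T$ a f.d simple unital subalgebra whose center $Z$ is not separable over $K$. Assume that all $K$-linear derivations $T\to R$ are inner. Then $T$ lies in a f.d.ss subalgebra $S$ of $R$ such that the center of each simple component of $S$ has smaller inseparable degree over $K$ than $Z$ has.
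\end{lemma}

\begin{proof}
Let $p:=\operatorname{char}K$, and let $Z_0$ be a maximal proper subfield of $Z$ containing the separable closure of $K$ in $Z$. Then $Z=Z_0(\xi)$ with $b:=\xi^p\in Z_0$. Let $\partial$ be the $Z_0$-derivation of $Z$ with $\partial\xi=1$.

Extend $\partial$ to a derivation of $T$. This is possible because the coordinatewise extension with respect to a $Z$-basis fails the Leibniz rule by a $Z$-bilinear Hochschild $2$-cocycle, which is a coboundary since $T$ is separable over $Z$. The derivation $\partial^p$ vanishes on $Z$, so $\partial^p=\ad t_0$ for some $t_0\in T$. As $\partial$ commutes with $\partial^p$, we have $\partial t_0\in Z$. Moreover, $\partial^{p-1}(\partial t_0)=[t_0,t_0]=0$, and the kernel of $\partial^{p-1}$ on $Z$ is $\partial(Z)$. After subtracting an element of $Z$ from $t_0$, we may thus assume that $\partial t_0=0$.

By hypothesis, there is some $y\in R$ with $[y,t]=\partial t$ for all $t\in T$. Then $z:=y^p-t_0$ commutes with $T$ and with $y$. The element $w:=\xi^{p-1}z$ centralizes $T$, so $y':=y+w$ also induces $\partial$. Since $w$ lies in the commutative algebra $Z[z]$, which is stable under $\ad y$, Jacobson's formula gives
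$$
(y')^p=y^p+w^p+(\ad y)^{p-1}(w)=y^p+b^{p-1}z^p-z.
$$
Thus replacing $y$ by $y'$ has the effect of replacing $bz$ by $(bz)^p$. Now $bz$ is algebraic over $Z_0$, so $(bz)^{p^n}$ satisfies a separable polynomial over $Z_0$ for large $n$. After repeating the replacement, we may therefore assume that $z$ satisfies a separable polynomial over $Z_0$.

Let $S$ be the subalgebra generated by $T$ and $y$, which is a f.d $Z_0$-algebra. We claim that $S$ is separable over $Z_0$. This will suffice, since the centers of its simple components then have the same inseparable degree over $K$ as $Z_0$.

Let $\Omega$ be an algebraic closure of $Z_0$, and put $T_\Omega:=T\otimes_{Z_0}\Omega$. Decomposing by the eigenvalues $\lambda$ of $z$, we see that $S\otimes_{Z_0}\Omega$ is a finite product of quotients of the algebras
$$
S_\lambda:=T_\Omega[Y;\partial]/(Y^p-t_0-\lambda).
$$
It remains to show that each $S_\lambda$ is simple. The polynomial $Y^p-t_0-\lambda$ is central, so $S_\lambda$ is free over $T_\Omega$ on $1,Y,\dots,Y^{p-1}$. In a nonzero ideal $I$, take a nonzero element of least degree $k$. If $k>0$, its commutator with $\xi$ has degree exactly $k-1$, which is impossible. So $I\cap T_\Omega$ is a nonzero $\partial$-stable ideal of $T_\Omega$. The center of $T_\Omega$ is $\Omega[\epsilon]/(\epsilon^p)$, where $\epsilon=\xi\otimes1-1\otimes b^{1/p}$, and the ideals of $T_\Omega$ are the $\epsilon^mT_\Omega$. Since $\partial\epsilon=1$, it follows that $1\in I$.
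\end{proof}

\begin{theorem}\label{env}
An algebra $R$ is locally separable if and only if $R^\env$ is regular. When $R$ is unital, this occurs if and only if $R$ is a flat $R^\env$-module.
\end{theorem}

\begin{proof}
If $R$ is locally separable, then $R^\env$ is locally semisimple and hence regular. Conversely, let $R^\env$ be regular. Given a nonzero $x\in R$, apply a linear functional with value $1$ at $x$ to the second factor in an equation $(x\otimes x)w(x\otimes x)=x\otimes x$. This shows that $R$ is regular. So finite subsets of $R$ lie in corners $eRe$, and each $(eRe)^\env$ is regular. It therefore suffices to prove that $R$ is locally separable when it is unital and flat over $R^\env$.

Let $I$ be the kernel of the multiplication map $R^\env\to R$, and let $X\subseteq R$ be finite. As $R^\env/I$ is flat, some $\varepsilon\in I$ is a right identity for the elements $x\otimes1-1\otimes x\in I$ with $x\in X$ (e.g., \cite[Theorem 4.23]{Lam}). Writing $1-\varepsilon=\sum_ia_i\otimes b_i$, we obtain
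\begin{equation}\label{diag}
\sum_ia_ib_i=1,\qquad\qquad\sum_ixa_i\otimes b_i=\sum_ia_i\otimes b_ix\quad\forall\;x\in X.
\end{equation}
Call such a tensor a \emph{diagonal} for $X$. It is also a diagonal for the subalgebra generated by $X$.

{\bf Step 1:} $R$ is locally f.d.

Take the $b_i$ in \eqref{diag} linearly independent. Then the span of the $a_i$ is a f.d left module over the subalgebra generated by $X$, and it is faithful because $\sum_ia_ib_i=1$.

{\bf Step 2:} $R$ is locally f.d.ss.

Let $\sum_ia_i\otimes b_i$ be a diagonal for a finite set $X$. Choose a f.d unital subalgebra $B$ containing $X$ and all the $a_i$, $b_i$, and put $N:=\rad B$. If $d$ is a diagonal for $B$, then $r\mapsto dr$ is a $B$-$R$-bimodule section of the multiplication map $R\otimes R\to R$. Hence $N^kR/N^{k+1}R$ is a direct summand of $(N^kR/N^{k+1}R)\otimes R$, and so it is a projective right $R$-module. The filtration $R\supseteq NR\supseteq N^2R\supseteq\cdots$ therefore splits, giving an isomorphism of right $R$-modules
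$$
R\cong\bigoplus_kN^kR/N^{k+1}R.
$$
The left action of $B$ on the direct sum now yields a unital homomorphism $\chi:B\to\End(R_R)=R$ such that $\chi(N)=0$ and $(\chi(b)-b)N^kR\subseteq N^{k+1}R$ for all $b\in B$ and all $k$.

Set $u:=\sum_ia_i\chi(b_i)$. Then $u-1=\sum_ia_i(\chi(b_i)-b_i)$ maps each $N^kR$ into $N^{k+1}R$, so $u$ is a unit. By \eqref{diag}, $xu=u\chi(x)$ for $x\in X$. Thus $X$ lies in the f.d.ss unital subalgebra $u\chi(B)u^{-1}$.

{\bf Step 3:} $R$ is locally separable.

Let $T$ be a f.d.ss unital subalgebra of $R$. Since $R^\env$ is projective over $T^\env$, the $T$-bimodule $R$ is flat, hence injective. If $e$ is a primitive central idempotent of $T$, then $eRe$ is a summand of this bimodule. It is thus an injective $eT$-bimodule, and so all derivations $eT\to eRe$ are inner. Apply Lemma \ref{lower} to each inclusion $eT\subseteq eRe$ for which $eT$ has inseparable center. Unless $T$ is already separable, this embeds $T$ in a f.d.ss unital subalgebra for which the largest inseparable degree of the center of a simple component is smaller. After finitely many repetitions, we reach a separable subalgebra.
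\end{proof}

\begin{corollary}\label{largest}
Conditions {\rm(a)}--{\rm(d)} of Theorem B are equivalent. The class of locally separable algebras is closed under stabilization and extensions, and it contains every class of locally semisimple algebras with these closure properties.
\end{corollary}

\begin{proof}
We may assume $C\neq0$. If $C$ is locally separable and $A$ is locally semisimple, then $A\otimes C^{\op}$ is locally semisimple, hence regular. So (a) implies (b) by Theorem \ref{suff}. Next, (b) implies (c), since $C$ is an extension of $0$ by $C$. Theorem \ref{main} with $A=C$ gives (c)$\Longrightarrow$(d), and Theorem \ref{env} gives (d)$\Longrightarrow$(a).

Closure under stabilization is clear, and closure under extensions is part of Theorem \ref{suff}. Any member of a class of locally semisimple algebras with these two closure properties satisfies (c).
\end{proof}

The same algebras are singled out on the side of the ideal.

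\begin{corollary}
A locally f.d.ss algebra $A$ is locally separable if and only if all extensions of stabilizations of $A$ by locally f.d.ss algebras are locally f.d.ss.
\end{corollary}

\begin{proof}
If $A$ is locally separable, apply Theorem \ref{suff}. Conversely, the stated property includes condition (c) of Theorem B for $A$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regular locally f.d algebras}

We finish with Theorem C. Let $\Lambda$ be the path algebra of the quiver with two vertices and three parallel arrows, and let $\fmod\Lambda$ be its category of f.d left modules. These modules are triples of linear maps $M_1\to M_2$. We use the following facts about hereditary algebras \cite[Chapter VIII]{ARS}. For modules, ``regular'' means having no preprojective or preinjective summand.

\begin{itemize}
\item Regular modules are closed under extensions and under images of maps between them. If $Y$ is regular, then $\Ext^1(X,Y)=0$ for preprojective $X$, and $\Hom(X,Y)=0$ for preinjective $X$.
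\item The inverse Auslander--Reiten translation $\tau^{-1}=\Ext^1_\Lambda(\Hom_K(\Lambda,K),-)$ commutes with extension of scalars, and it restricts to an exact self-equivalence of the category of regular modules. It acts on their dimension vectors by an integer matrix $\Phi$ of determinant $1$ and trace $7$.
\item No indecomposable preprojective or preinjective module has a dimension vector of the form $(m,m)$.
\end{itemize}

The next lemma combines a standard embedding due to Brenner \cite{Bre} with a vanishing argument of Kerner \cite{Ker}.

\begin{lemma}\label{functor}
There are exact, fully faithful, $K$-linear functors $G_n:\fmod\Lambda\to\fmod\Lambda$ for $n\geq0$, commuting with extension of scalars, with the following property. For each $d$ there is some $n$, independent of the base field, such that $\Hom(X,G_n(-))$ is exact whenever $\dim X\leq d$.
\end{lemma}

\begin{proof}
Given $M\in\fmod\Lambda$, let $V:=M_1\oplus M_2$. Consider four operators on $V$: the projection onto $M_1$ and the three arrows. Define two block matrices $x$, $y$ acting on $V^6$. The matrix $x$ has identity blocks on the superdiagonal. The matrix $y$ has identity blocks on the subdiagonal and the four operators on the next diagonal below it. All other blocks are zero. Let $G_0(M)$ be the module $(1,x,y):V^6\to V^6$.

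The functor $G_0$ is exact. A block matrix intertwining the operators $x$ for two modules is upper triangular and constant along diagonals. If it also intertwines the operators $y$, it maps $\ker y$, which is the last copy of $V$, into $\ker y$. It is then block diagonal, and its diagonal block is a $\Lambda$-homomorphism. So $G_0$ is fully faithful. All summands of $G_0(M)$ have dimension vectors of the form $(m,m)$, whence $G_0(M)$ is regular. It follows that $G_n:=\tau^{-n}G_0$ is exact and fully faithful, with regular values.

For preprojective or preinjective $X$, the functor $\Hom(X,G_n(-))$ is exact for every $n$. So let $X$ be regular with $\dim X\leq d$. It suffices to show that for large $n$, we have $\Hom(X,G_n(S))=0$ for both simple modules $S$. The image of a nonzero map $X\to G_n(S)$ has the form $\tau^{-n}Z$, where $Z$ is a nonzero regular submodule of $G_0(S)$. Thus $\dim Z\leq12$ and $\dim\tau^{-n}Z\leq d$. No eigenvalue of $\Phi$ is a root of unity, so for each nonzero vector $v$ the vectors $\Phi^nv$ are pairwise distinct. There are only finitely many dimension vectors of total dimension at most $12$ or at most $d$. Hence $n$ is bounded in terms of $d$ alone.
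\end{proof}

\begin{theorem}\label{wild}
There is a unital locally f.d $K$-algebra $R$ of countable dimension such that $R\otimes L$ is regular for all fields $L\supseteq K$, while $R$ is not locally semisimple.
\end{theorem}

\begin{proof}
Since $G_n$ is exact and faithful, $G_n\cong Q_n\otimes_\Lambda-$ for a f.d bimodule $Q_n$ which is a projective generator as a right module. We define f.d projective generators $P_k$ among right $\Lambda$-modules, and set $B_k:=\End_\Lambda(P_k)$. Start with $P_0:=\Lambda$. Given $P_k$, choose $n$ as in Lemma \ref{functor} for $d=\dim B_k$, and put $P_{k+1}:=P_k\otimes_\Lambda Q_n$. Let $R$ be the direct limit of the $B_k$ along the maps $b\mapsto b\otimes1$. This is a unital locally f.d algebra of countable dimension.

The functors $P_k\otimes_\Lambda-$ are equivalences $\fmod\Lambda\to\fmod B_k$. They do not decrease dimension, because $\Lambda$ is basic and hence a summand of $P_k$. Under these equivalences, restriction from $B_{k+1}$ to $B_k$ becomes $G_n$. For $x\in B_k$, the functor
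$$
\Hom_{B_{k+1}}(B_{k+1}/B_{k+1}x,-)\cong\Hom_{B_k}(B_k/B_kx,-)
$$
is therefore exact on $\fmod B_{k+1}$. So $B_{k+1}/B_{k+1}x$ is projective, which means that the image of $x$ is regular in $B_{k+1}$. Thus $R$ is regular. The construction commutes with extension of scalars, and the same argument shows that $R\otimes L$ is regular for every field $L\supseteq K$.

Suppose that $R$ is locally semisimple. Then the image of $B_0$ lies in a f.d.ss unital subalgebra $S$ of $R$. Since $S$ is finitely presented and $B_0$ is finitely generated, the map $B_0\to B_k$ factors through $S$ for some $k$. Every short exact sequence in $\fmod B_k$ then splits over $B_0$. But the restriction functor $\fmod B_k\to\fmod B_0$ is fully faithful, so these sequences already split over $B_k$. This is impossible, because $B_k$ is Morita equivalent to $\Lambda$, which is not semisimple.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
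\begin{thebibliography}{99}

\bibitem{ARS} M. Auslander, I. Reiten, and S. O. Smal\o, \emph{Representation Theory of Artin Algebras}, Cambridge Univ. Press, 1995.

\bibitem{Bre} S. Brenner, \emph{Decomposition properties of some small diagrams of modules}, Symposia Math. \textbf{13} (1974), 127--141.

\bibitem{CaIy} J. F. Carlson and S. B. Iyengar, \emph{Thick subcategories of the bounded derived category of a finite group}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2703--2717; numbering as in arXiv:1201.6536.

\bibitem{FaSn} D. R. Farkas and R. L. Snider, \emph{Locally finite-dimensional algebras}, Proc. Amer. Math. Soc. \textbf{81} (1981), 369--372.

\bibitem{vnrr} K. R. Goodearl, \emph{Von Neumann Regular Rings}, 2nd ed., Krieger, 1991.

\bibitem{Goo} K. R. Goodearl, \emph{Extensions of locally matricial and locally semisimple algebras}, arXiv preprint, April 2025.

\bibitem{Hoc} G. Hochschild, \emph{Simple algebras with purely inseparable splitting fields of exponent $1$}, Trans. Amer. Math. Soc. \textbf{79} (1955), 477--489.

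\bibitem{Jac} N. Jacobson, \emph{Abstract derivation and Lie algebras}, Trans. Amer. Math. Soc. \textbf{42} (1937), 206--224.

\bibitem{Ker} O. Kerner, \emph{Tilting wild algebras}, J. London Math. Soc. (2) \textbf{39} (1989), 29--47.

\bibitem{Lam} T. Y. Lam, \emph{Lectures on Modules and Rings}, Springer, 1999.

\bibitem{MeMo} P. Menal and J. Moncasi, \emph{On regular rings with stable range $2$}, J. Pure Appl. Algebra \textbf{24} (1982), 25--40.

\bibitem{Ste} G. Stevenson, \emph{Subcategories of singularity categories via tensor actions}, Compos. Math. \textbf{150} (2014), 229--272.

\bibitem{Vil} O. E. Villamayor, \emph{On weak dimension of algebras}, Pacific J. Math. \textbf{9} (1959), 941--951.

\end{thebibliography}

\end{document}
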